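\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Branch}{Branch}
\DeclareMathOperator{\im}{im}
\newcommand{\piet}{\pi_{1}^{\text{\rm\'et}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\bs}{\setminus}

\begin{document}
\title{Quasi-\'Etale Covers and Local Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stibitz proved that the local obstructions to purity on a normal scheme are finite exactly when a single Galois quasi-\'etale cover removes all of them. We give a short proof from Zariski--Nagata purity and Grothendieck's connectedness theorem. It uses neither alterations nor a stratification, and it applies to every excellent normal Noetherian scheme.
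\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected normal scheme with singular locus $Z$. When does a finite \'etale cover of $X\bs Z$ extend to one of $X$? At a geometric point $x$ the obstruction is the action of a subgroup $G_x\subseteq\piet(X\bs Z)$, the image of the local fundamental group (see \S2). A finite $G_x$ can be removed by passing to a finite cover. There are usually infinitely many points $x$, however, and the problem is to find one cover that works for all of them. The following theorem says that this is possible.

\begin{theorem}\label{main}
Let $X$ be a connected, normal, excellent Noetherian scheme, and put $Z=\Sing(X)$. These four conditions are equivalent.
\begin{enumerate}[(i)]
\item The group $G_x$ is finite for each geometric point $x$ of $Z$.
\item Some closed normal subgroup $H\subseteq\piet(X\bs Z)$ of finite index satisfies $G_x\cap H=1$ for all geometric points $x$ of $X$.
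\item If $X\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ is a tower of quasi-\'etale covers, each Galois over $X$, then all but finitely many of the maps $X_{i+1}\to X_i$ are \'etale.
\item There is a Galois quasi-\'etale cover $Y\to X$ such that every finite \'etale cover of $Y_{\reg}$ is the restriction of a finite \'etale cover of $Y$.
\end{enumerate}
\end{theorem}

Stibitz \cite[Theorem 1]{Sti} proved this for $X$ of finite type over an excellent base of dimension at most $2$. Such an $X$ is excellent, so Theorem \ref{main} contains that result. A known example (see \cite{GKP}) explains why the covers in (iii) are taken to be Galois over $X$ itself.

\begin{example}
Let $A$ be a complex abelian surface and $X=A/\pm1$. The cover $A\to X$ satisfies (iv). Multiplication by $2$ induces a Galois quasi-\'etale cover $X\to X$, which is not \'etale because it sends some smooth points to nodes. Iterating it gives a tower in which every step is Galois and no step is \'etale.
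\end{example}

Results of this kind began with Greb, Kebekus and Peternell \cite{GKP}, who obtained (iii) and (iv) for complex klt varieties from Xu's local finiteness theorem \cite{Xu} and a Whitney stratification. Bhatt, Carvajal-Rojas, Graf, Schwede and Tucker \cite{BCGST} treated strongly $F$-regular schemes, using the local theorem of \cite{CST} and a stratification provided by Gabber's constructibility theorem. Bhatt, Gabber and Olsson \cite{BGO} reproved the complex case with a stratification built from hypercovers. Stibitz's stratification comes from one of de Jong's regular alterations \cite{dJ}, through a study of the connected components of its geometric fibers and of their \'etale covers.

The proof below has two parts. The first shows that an arbitrary union of branch loci of quasi-\'etale covers is closed. To follow covers along an irreducible closed subset $C$, we cut $X$ by equations until $C$ is a divisor in the resulting slice. Near the generic point of a divisor, normalization already resolves singularities. So we can apply purity on the normalized slice, where \cite{Sti} applies it on an alteration, and every morphism in the argument is finite. The connectedness theorem carries the conclusion from the slice back to $X$. The second part is formal: the loci over which a tower has not yet stabilized form a decreasing chain of closed sets, and (i) says that their intersection is empty.

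The idea of studying purity on hypersurface sections goes back to Grothendieck \cite[X]{SGA2}. The Galois theory in \S2 and the construction of a tower in \S4 are standard, and versions of them appear in \cite{GKP,BCGST,Sti}. The new part is the proof of Lemma \ref{key}.

\begin{notation}
Throughout, $X$ is as in Theorem \ref{main}. A \emph{cover} $f:Y\to X$ is a finite surjective morphism with $Y$ normal and connected, so $Y$ satisfies the same hypotheses as $X$. It is \emph{Galois} if its extension of function fields is. We write $\Branch(f)\subseteq X$ for the closed set of points over which $f$ is not \'etale, and call $f$ \emph{quasi-\'etale} if this set has codimension at least $2$. The residue field of a point $p$ is $\kappa(p)$.

Excellence is used through its standard consequences: regular loci are open, normalizations are finite, local rings are catenary, and completion preserves normality. It passes to strict Henselizations \cite[Corollary 5.6]{Gre}.
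\end{notation}

\section{Local Fundamental Groups}

We first state the two classical theorems that we use, and then express \'etaleness in terms of the groups $G_x$.

\medskip
\noindent\textbf{Purity} \cite[X, \S3]{SGA1}\textbf{.} \emph{On a regular Noetherian scheme, a finite \'etale cover of the complement of a closed set of codimension at least $2$ extends to a finite \'etale cover of the whole scheme.}

\medskip
\noindent\textbf{Connectedness} \cite[XIII, 2.1]{SGA2}\textbf{.} \emph{Let $(A,\mathfrak m)$ be an excellent normal local ring of dimension $n$, and let $t_1,\dots,t_r\in\mathfrak m$. If $V(t_1,\dots,t_r)=T_1\cup T_2$ with $T_1,T_2$ closed and neither contained in the other, then}
\[\dim(T_1\cap T_2)\geq n-r-1.\]

The cited theorem gives this for complete local domains. The form above follows by passing to the domain $\hat A$, since $\Spec\hat A\to\Spec A$ is surjective and a closed set has the same dimension as its preimage.

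\begin{remark}
For convenience we recall the short proof by local cohomology (cf.\ \cite{BR}). Take $A$ complete and suppose that $d=\dim(T_1\cap T_2)\leq n-r-2$. Cutting by $d$ more equations turns $T_1,T_2$ into closed sets $F_1,F_2$ of positive dimension that meet only at $\mathfrak m$. In the Mayer--Vietoris sequence
\[H^{n-1}_{F_1\cup F_2}(A)\to H^n_{\mathfrak m}(A)\to H^n_{F_1}(A)\oplus H^n_{F_2}(A)\]
the left term vanishes because $F_1\cup F_2$ is defined by at most $n-2$ equations, and the right term vanishes by the Hartshorne--Lichtenbaum theorem. But $H^n_{\mathfrak m}(A)\neq0$.
\end{remark}

Put $\Pi=\piet(X\bs Z)$. Its closed subgroups of finite index are its open subgroups. For such a subgroup $H$, let $X_H$ be the normalization of $X$ in the corresponding \'etale cover of $X\bs Z$. By purity, the $X_H$ are exactly the quasi-\'etale covers of $X$. The preimage of $X\bs Z$ in $X_H$ is regular, with complement of codimension at least $2$. Hence the quasi-\'etale covers of $X_H$ are exactly the maps $X_N\to X_H$ with $N\subseteq H$ open.

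\begin{definition}
For a geometric point $x$ of $X$, let $X_x=\Spec\OO^{\mathrm{sh}}_{X,x}$ and let $Z_x\subseteq X_x$ be the preimage of $Z$. Set
\[G_x=\im\bigl[\piet(X_x\bs Z_x)\to\Pi\bigr].\]
This subgroup is well defined up to conjugacy, and it is trivial if $x$ lies outside $Z$.
\end{definition}

\begin{lem}[cf.\ {\cite[Claim 3.5]{BCGST}}]\label{dict}
Let $N\subseteq H$ be open subgroups of $\Pi$, with $H$ normal. Then $X_N\to X_H$ is \'etale at all points above $x$ if and only if $G_x\cap H\subseteq gNg^{-1}$ for all $g\in\Pi$.
\end{lem}

\begin{proof}
The scheme $X_N\times_XX_x$ is the disjoint union of the strict localizations of $X_N$ above $x$. These are normal, so they stay connected when the preimage of $Z$ is removed. They therefore correspond to the $G_x$-orbits in $\Pi/N$, and likewise for $H$. A finite surjective map of strictly local normal schemes is \'etale if and only if it is an isomorphism, that is, has degree one. So $X_N\to X_H$ is \'etale above $x$ if and only if each $G_x$-orbit in $\Pi/N$ maps injectively to $\Pi/H$. This is the stated condition, since the stabilizers of $gN$ and $gH$ are $G_x\cap gNg^{-1}$ and $G_x\cap H$.
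\end{proof}

\section{Unions of Branch Loci}

A cover that is \'etale over a point $\eta$ is \'etale over a neighborhood of $\eta$. We show that, along the closure of $\eta$, one neighborhood serves for all quasi-\'etale covers.

\begin{lem}\label{key}
Let $\eta\in X$ have closure $C$. There is an open neighborhood $V$ of $\eta$ such that every quasi-\'etale cover of $X$ that is \'etale over $\eta$ is \'etale over all points of $C\cap V$.
\end{lem}

\begin{proof}
If $\eta\notin Z$, take $V=X\bs Z$. So let $\eta\in Z$, put $c=\dim\OO_{X,\eta}$, and assume that $X$ is affine.

\smallskip
\noindent\emph{Step 1: Choice of a slice and of $V$.}
Take a nonzero function $h$ vanishing on $Z$, and functions $t_1,\dots,t_{c-1}$ that together with $h$ form a system of parameters of $\OO_{X,\eta}$. Let $S=V(t_1,\dots,t_{c-1})\supseteq C$, let $\nu:S'\to S$ be its normalization, and let $C'=\nu^{-1}(C)$. Here $S$, $C$ and $C'$ have their reduced structures. After replacing $X$ by a neighborhood $V$ of $\eta$, the following hold.
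\begin{enumerate}[(a)]
\item $S\bs C$ is regular and disjoint from $Z$.
\item $C$ and $S'$ are regular.
\item $C'\to C$ is a universal homeomorphism followed by a finite \'etale map.
\end{enumerate}
Indeed, $\OO_{S,\eta}$ is reduced of dimension one, with parameter $h$. So $C$ is the only irreducible component of $\Sing(S)\cup(S\cap V(h))$ through $\eta$, and removing the others gives (a). The local rings of $S'$ above $\eta$ are normal of dimension at most one, hence regular. So we may remove $\nu(\Sing S')$ and $\Sing(C)$, which gives (b). Finally, (c) holds over $\eta$, because a finite field extension is a purely inseparable extension of a separable one. This factorization spreads out to a dense open subset of $C$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. None of these choices involves a cover.

\smallskip
\noindent\emph{Step 2: Localization.}
Now take a quasi-\'etale cover that is \'etale over $\eta$, and a geometric point $x$ of $C$. Pull everything back to $X_x$, keeping the names $S,S',C,C'$. Since $X_x\to X$ is a limit of \'etale maps, (a)--(c) still hold. The scheme $C$ is now regular and local, hence irreducible. Its generic point $\xi$ lies over $\eta$, and $\dim C=n-c$, where $n=\dim X_x$.

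Let $f:Y\to X_x$ be any connected component of the pulled back cover. We must show that $f$ has degree one. Here $Y$ is the spectrum of an excellent normal local ring of dimension $n$, and $f$ is \'etale over $\xi$ and, by (a), over $S\bs C$. Put $T=f^{-1}(S)$. As a set, it is the zero locus of $t_1,\dots,t_{c-1}$ in $Y$.

\smallskip
\noindent\emph{Step 3: Each irreducible component $W$ of $T$ has exactly one point above $\xi$, and its residue field is $\kappa(\xi)$.}
Give $W$ its reduced structure and let $w$ be its generic point. Since $\dim W\geq n-c+1>\dim C$, the point $f(w)$ lies in $S\bs C$. Over this set $f$ is \'etale and $\nu$ is an isomorphism. Thus $f(w)$ is identified with the generic point of a connected component $\Sigma$ of $S'$. The scheme $\Sigma$ is regular, and it is strictly local because it is connected and finite over $X_x$.

Finite \'etale covers of $C$ are trivial. So by (c), each connected component of $C'$ maps to $C$ by a universal homeomorphism. The local scheme $\Sigma\cap C'$ is one of these components. It is therefore irreducible, its generic point $\xi'$ is the only point of $\Sigma$ above $\xi$, and $\kappa(\xi')/\kappa(\xi)$ is purely inseparable.

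The pullback of $f$ to $\Sigma$ is \'etale over the nonempty open set $\Sigma\bs C'$ and over $\xi'$. So it is \'etale over an open set whose complement has codimension at least $2$. By purity it is trivial over that open set, since $\Sigma$ is strictly local. In particular $\kappa(w)=\kappa(f(w))$. Hence $\Sigma$ is the normalization of $W$, and $\Sigma\to S$ factors through a surjection $\Sigma\to W$. The image $y$ of $\xi'$ is then the only point of $W$ above $\xi$. The field $\kappa(y)$ is contained in $\kappa(\xi')$, and it is separable over $\kappa(\xi)$ because $f$ is \'etale over $\xi$. So $\kappa(y)=\kappa(\xi)$.

\smallskip
\noindent\emph{Step 4: There is only one point above $\xi$.}
Fix $y\in f^{-1}(\xi)$. Let $T_1$ be the union of the irreducible components of $T$ that contain $y$, and $T_2$ the union of the others. By Step 3, $T_1\cap T_2$ has no point above $\xi$. It also has no point above $S\bs C$, because there $T$ is \'etale over a regular scheme, so that its irreducible components are disjoint. Thus $f(T_1\cap T_2)$ is a proper closed subset of $C$, and
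\[\dim(T_1\cap T_2)<n-c.\]
Now $y\in T_1\bs T_2$, and a second point above $\xi$ would lie in $T_2\bs T_1$. The connectedness theorem with $r=c-1$ would then give $\dim(T_1\cap T_2)\geq n-c$, a contradiction.

So the fiber of $f$ over $\xi$ is a single point with residue field $\kappa(\xi)$. As $f$ is \'etale over $\xi$, it has degree one, and it is an isomorphism because $X_x$ is normal. The given cover is therefore \'etale over $x$.
\end{proof}

\begin{theorem}\label{closed}
For any family of quasi-\'etale covers $f_\alpha$ of $X$, the set $B=\bigcup_\alpha\Branch(f_\alpha)$ is closed.
\end{theorem}

\begin{proof}
Let $C$ be an irreducible component of $\overline B$, with generic point $\eta$. Then $B\cap C$ is dense in $C$, so some $\Branch(f_\alpha)$ meets the set $C\cap V$ of Lemma \ref{key}. By that lemma it contains $\eta$, and being closed it contains $C$. Hence $\overline B\subseteq B$.
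\end{proof}

\section{Proof of the Main Theorem}

Only the first of the implications below uses \S3.

\medskip
\noindent\textbf{(i) $\imp$ (iii).}
\begin{proof}
Write $X_i=X_{H_i}$ for open normal subgroups $H_1\supseteq H_2\supseteq\cdots$ of $\Pi$. Let $B_i\subseteq X$ be the image of $\bigcup_{j>i}\Branch(X_j\to X_i)$. It is closed, by Theorem \ref{closed} for $X_i$ and the finiteness of $X_i\to X$. By Lemma \ref{dict}, a geometric point $x$ lies outside $B_i$ exactly when the chain
\[G_x\cap H_1\supseteq G_x\cap H_2\supseteq\cdots\]
is constant from its $i$th term on. So the $B_i$ decrease, and their intersection is empty because every $G_x$ is finite. As $X$ is Noetherian, $B_i=\emptyset$ for all large $i$. For these $i$ the map $X_{i+1}\to X_i$ is \'etale.
\end{proof}

\noindent\textbf{(iii) $\imp$ (ii).}
\begin{proof}
Suppose that (ii) fails, and put $H_0=\Pi$. Given an open normal subgroup $H_i$, choose $x$ with $G_x\cap H_i\neq1$. Since $\Pi$ is profinite, it has an open normal subgroup $H_{i+1}\subseteq H_i$ that does not contain $G_x\cap H_i$. By Lemma \ref{dict}, none of the maps $X_{H_{i+1}}\to X_{H_i}$ is \'etale, so (iii) fails.
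\end{proof}

\noindent\textbf{(ii) $\imp$ (i).}
\begin{proof}
Each $G_x$ embeds in the finite group $\Pi/H$.
\end{proof}

\noindent\textbf{(ii) $\Leftrightarrow$ (iv).}
\begin{proof}
The Galois quasi-\'etale covers of $X$ are the schemes $Y=X_H$ with $H$ open and normal. A connected finite \'etale cover of $Y_{\reg}$ extends to one of $Y$ exactly when the normalization of $Y$ in it is \'etale over $Y$. So $Y$ has the property in (iv) if and only if $X_N\to X_H$ is \'etale for every open $N\subseteq H$. These $N$ have trivial intersection. By Lemma \ref{dict}, the condition is therefore that $G_x\cap H=1$ for all $x$.
\end{proof}

\section{Applications}

Although the proof did not need a stratification, Lemma \ref{key} produces one. This gives the conclusion of \cite[Theorem 2]{Sti} for excellent schemes, whether or not they are known to have a regular alteration.

\begin{corollary}
There is a partition of $X$ into finitely many irreducible locally closed sets such that the branch locus of every quasi-\'etale cover is a union of some of them.
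\end{corollary}

\begin{proof}
Let $F\subseteq X$ be closed and nonempty, and let $\eta$ be a generic point of $F$. Take $V$ as in Lemma \ref{key}, small enough that $F\cap V$ is irreducible. A branch locus contains $F\cap V$ if it contains $\eta$, and is disjoint from $F\cap V$ otherwise. Start with $F=X$ and repeat with $F\bs V$. The process stops because $X$ is Noetherian.
\end{proof}

We also recover the Main Theorem of \cite{BCGST} from the local result of \cite{CST}, without Gabber's theorem and with no finite type hypothesis.

\begin{corollary}
An integral, $F$-finite, strongly $F$-regular Noetherian scheme satisfies conditions (i)--(iv).
\end{corollary}

\begin{proof}
Such a scheme is normal, and it is excellent by \cite{Kunz}. Its strict Henselizations are again $F$-finite and strongly $F$-regular (see the proof of \cite[Theorem 4.1]{BCGST}). By \cite[Theorem A]{CST}, removing a closed set of codimension at least $2$ from the spectrum of such a ring leaves a scheme with finite fundamental group. So (i) holds.
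\end{proof}

\end{document}
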